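\documentclass[12pt,reqno]{amsart}

\usepackage{esint,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent{\it #1}\par}

\begin{document}

\title[Boundary estimates by the radial derivative]
{The radial derivative controls stable solutions up to the boundary without monotonicity or convexity of the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e proved that a nonnegative stable solution of $-\Delta u=f(u)$ in a half-ball, vanishing on the flat boundary, is controlled in $L^1$ by its radial derivative when $f$ is nonnegative, nondecreasing, and convex. We show that $f\geq 0$ alone suffices once the average of $u$ is subtracted, and that the estimate holds in $L^p$ for every $p\in[1,\infty)$ and in every dimension. If $f$ is also nondecreasing, no average needs to be subtracted. For general $f\geq 0$ the average cannot be omitted and $p=\infty$ cannot be reached. We also construct stable solutions, with sign-changing nonlinearities, which violate the estimate for every $p<2$.
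\end{abstract}

\maketitle

\section{Introduction}

This article concerns the equation $-\Delta u=f(u)$ in a domain $\Omega\subset\R^n$, where $n\geq 2$ and $f\in C^1(\R)$. A solution is {\it stable} if
\begin{equation}\label{stab}
\int_\Omega f'(u)\xi^2\,dx\leq\int_\Omega|\nabla\xi|^2\,dx
\end{equation}
for all Lipschitz functions $\xi$ vanishing on $\partial\Omega$. Since our goal is a priori estimates, all solutions will be smooth up to the boundary. We write $x=(x',x_n)$, $r=|x|$, $u_r=r^{-1}x\cdot\nabla u$, and
\begin{gather*}
B_\rho^+=B_\rho\cap\{x_n>0\},\qquad \partial^0B_\rho^+=\partial B_\rho^+\cap\{x_n=0\},\\
A^+_{\rho,\rho'}=\{x_n>0,\ \rho<r<\rho'\},\qquad A^+=A^+_{1/2,1}.
\end{gather*}
The average of $u$ in a set $E$ is denoted by $\overline u_E$.

Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} proved that stable solutions are H\"older continuous for $n\leq 9$. They assumed $f\geq0$ in the interior, and $f$ nonnegative, nondecreasing, and convex at the boundary. One step of their proof bounds the solution by its radial derivative and relies on compactness. Cabr\'e \cite{C1} replaced this step by two {\it radial Poincar\'e inequalities}, which lead to the quantitative proofs of \cite{C2}. The interior one, \cite[Theorem 1.4]{C1}, states that
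\begin{equation}\label{cabre-int}
\|u-\overline u_E\|_{L^1(E)}\leq C\|u_r\|_{L^1(E)}\qquad\text{for }E=B_1\setminus B_{1/2}\text{ and for }E=B_1,
\end{equation}
for every superharmonic $u\in C^\infty(\overline B_1)$. The boundary one is the main result of \cite{C1}.

\begin{theorem}\cite[Theorem 1.9]{C1}.\label{thm:cabre}
Suppose that $f$ is nonnegative, nondecreasing, and convex, and that $u\in C^\infty(\overline{B_1^+})$ is a nonnegative stable solution in $B_1^+$ which vanishes on $\partial^0B_1^+$.

Then, $\|u\|_{L^1(E)}\leq C\|u_r\|_{L^1(E)}$ for $E=A^+$ and for $E=B_1^+$, with $C$ depending only on $n$.
\end{theorem}

This fails for general superharmonic functions \cite[Remark 3.1]{C1}, and the proof in \cite{C1} uses the three conditions on $f$. So does the extension to variable coefficients by Erneta \cite{E}. Whether the conditions can be relaxed in the boundary theory is asked in \cite[item 3.5.5]{C3}.

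Two recent papers are close to this question. Le \cite{L} removes convexity from the global H\"older estimate for $3\leq n\leq 9$ and allows $f$ to be bounded below, but keeps monotonicity. Le's proof is by compactness, and shows that radially constant limits of stable solutions are harmonic. Huang, Zhou, and Zou \cite{HZZ} prove the interior H\"older estimate for sign-changing $f$, and also extend the interior radial Poincar\'e inequality to such nonlinearities. We are not aware of a version of Theorem~\ref{thm:cabre} without convexity, or with an exponent $p>1$.

Our main result removes both convexity and monotonicity, and covers all finite exponents.

\begin{theorem}\label{thm:main}
Let $u\in C^\infty(\overline{B_1^+})$ be a nonnegative stable solution of $-\Delta u=f(u)$ in $B_1^+\subset\R^n$, vanishing on $\partial^0B_1^+$. Assume only that $f\in C^1(\R)$ is nonnegative.

Then, for every $p\in[1,\infty)$,
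\begin{equation}\label{main-ann}
\|u-\overline u_{A^+}\|_{L^p(A^+)}\leq C\|u_r\|_{L^p(A^+)}
\end{equation}
and
\begin{equation}\label{main-ball}
\|u-\overline u_{B_1^+}\|_{L^p(B_1^+)}\leq C\|u_r\|_{L^p(B_1^+)},
\end{equation}
where $C$ depends only on $n$ and $p$. For $1\leq p\leq2$ we have the stronger bound
\begin{equation}\label{main-strong}
\|u-\overline u_{B_1^+}\|_{L^p(B_1^+)}\leq C\|u_r\|_{L^p(A^+)}.
\end{equation}

If $f$ is also nondecreasing, the three estimates hold without subtracting the averages. More generally, this is true, with $C$ depending also on $K$, whenever
\begin{equation}\label{AR}
\int_0^tf(s)\,ds\leq Ktf(t)\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

For $p=1$, estimates \eqref{main-ann} and \eqref{main-ball} have the same form as \eqref{cabre-int}, and they require from $f$ only what the interior theory of \cite{CFRS} requires. The last part of the theorem contains Theorem~\ref{thm:cabre}. Under the hypotheses of Theorem~\ref{thm:cabre}, the bound \eqref{main-strong} was known for $p=1$ and $n\geq3$; see \cite[Remark 3.3]{C1}.

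\begin{remark}\label{rk:log}
For general $f\geq0$, the averages cannot be omitted and $p=\infty$ is not allowed. Indeed, $u=\log(1+x_n/\delta)$ solves the equation with $f(t)=\delta^{-2}e^{-2t}$, which is positive and convex. It is stable since $f'<0$, and $|u_r|\leq2$ in $A^+$. However, both $\|u\|_{L^1(A^+)}$ and the oscillation of $u$ in $A^+$ tend to infinity as $\delta\to0$.
\end{remark}

It is natural to expect that the last hypothesis, $f\geq0$, is also superfluous. Indeed, \eqref{main-ann} holds for all functions of $x_n$ alone, by Hardy's inequality, and the sign of $f$ plays no role in the H\"older estimate of \cite{HZZ}. Our second result shows that the expectation is wrong, in particular in the $L^1$ setting of Theorem~\ref{thm:cabre}.

\begin{theorem}\label{thm:counter}
Let $n\geq2$, $1\leq p<2$, and $M>0$.

Then, there exist $f\in C^\infty(\R)$ and a nonnegative stable solution $u\in C^\infty(\overline{B_1^+})$ of $-\Delta u=f(u)$ in $B_1^+$, vanishing on $\partial^0B_1^+$, such that
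$$
\inf_{t\in\R}\|u-t\|_{L^p(A^+)}>M\,\|x\cdot\nabla u\|_{L^p(B_1^+)}.
$$
\end{theorem}

We have not been able to decide whether \eqref{main-ann} holds for all sign-changing $f$ when $2\leq p<\infty$, or for the nondecreasing ones when $p<2$.

The proof of Theorem~\ref{thm:main} gives also an interior result. Among superharmonic functions, Cabr\'e and Saari have found that the $L^p$ version of \eqref{cabre-int} in the annulus holds, when $n\geq4$, if and only if $p<(n-1)/(n-3)$; see \cite[Remark 1.6]{C1} and \cite{C3}. Stability eliminates this restriction.

\begin{theorem}\label{thm:int}
Let $u\in C^\infty(\overline B_1)$ be a stable solution of $-\Delta u=f(u)$ in $B_1\subset\R^n$, with $f\in C^1(\R)$ nonnegative.

Then, \eqref{cabre-int} holds with $L^1$ replaced by $L^p$ on both sides, for every $p\in[1,\infty)$ and with $C$ depending only on $n$ and $p$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses no compactness of solutions. It has two main ingredients. The first is a local bound for $\|\Delta u\|_{L^1}$ in terms of the dilation derivative $w=(x-y)\cdot\nabla u$. As in \cite{C1,L,HZZ}, the starting point is the equation $-\Delta w-f'(u)w=2f(u)$. We exploit it by testing stability with
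$$
\sqrt{w^2+\la^2|\nabla u|^2}-w.
$$
The resulting estimate does not depend on the center $y$. This allows us to iterate it at small scales and to reach all exponents $p$.

The second ingredient deals with boundary layers such as the one in Remark~\ref{rk:log}. Because of them, $\nabla u$ cannot be bounded in $L^2$ by the mean oscillation of $u$. We show that $\nabla u-|\nabla u|e_n$ can, and that the tangential gradient decays near the flat boundary. Thus, $u$ reaches essentially the same value everywhere on top of the layer.

\bigskip

\noindent
{\bf Plan of the paper.} Sections~\ref{sect:lap} and \ref{sect:tang} contain the two ingredients. Section~\ref{sect:L1} proves Theorem~\ref{thm:main} for $p\leq2$. Section~\ref{sect:Lp} treats $p>2$ and Theorem~\ref{thm:int}. The counterexample is constructed in Section~\ref{sect:counter}.

\section{The radial derivative controls the Laplacian in $L^1$}\label{sect:lap}

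From now on $C$ is a constant depending only on $n$, with further dependences shown as subscripts. We abbreviate $f(u)$ by $f$, and we omit the measure in integrals.

We will use the following interior estimate, which is \cite[Theorem 1.2]{CFRS} applied to $u-t$. If $u\in C^2(B_1)$ is a stable solution and $f\geq0$, then
\begin{equation}\label{CFRS}
\|\nabla u\|_{L^{2+\gamma}(B_{1/2})}\leq C\|u-t\|_{L^1(B_1)}\qquad\text{for all }t\in\R,
\end{equation}
where $\gamma>0$ depends only on $n$.

Let $L=-\Delta-f'(u)$. For $y\in\R^n$ and $w=(x-y)\cdot\nabla u$, differentiation of the equation gives
$$
L(\nabla u)=0\qquad\text{and}\qquad Lw=2f.
$$
We set $z=|\nabla u|$ and, in $\{z>0\}$,
$$
\nu=\nabla u/z,\qquad \J^2=z^2|\nabla\nu|^2=|D^2u|^2-|\nabla z|^2 .
$$
In $\{z=0\}$ we put $\J=0$; note that $D^2u=0$ and $f=0$ a.e.\ in this set. From $u_{ij}=z_i\nu_j+z\,\partial_i\nu_j$ we get $\nabla z=-f\nu-z(\dv\nu)\nu+z\,\partial_\nu\nu$. Hence
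\begin{equation}\label{gradz}
|\nabla z+f\nu|\leq C\J\qquad\text{in }\{z>0\}.
\end{equation}
The vector fields built below from $z$ and $\nu$ are Lipschitz and vanish in $\{z=0\}$. Thus it suffices to compute their divergence in $\{z>0\}$.

\begin{lemma}\label{lem:stab}
Let $u\in C^\infty(\overline\Omega)$ be a stable solution in a ball or half-ball $\Omega$. Let $U\in C^\infty(\overline\Omega;\R^m)$ and $e\in\R^m$, with $|e|\leq1$. Set $g=LU$, $R=|U|$, $N=U/R$, and $\xi=R-U\cdot e$.

Then, for every Lipschitz $\eta$ with $\xi\eta=0$ on $\partial\Omega$,
$$
\int_{\{R>0\}}\big(R^2|\nabla N|^2+R\,g\cdot(e-N)\big)(1-N\cdot e)\,\eta^2\leq\int_\Omega\xi^2|\nabla\eta|^2 .
$$
\end{lemma}

\begin{proof}
The function $\xi$ is nonnegative and Lipschitz. In $\{R>0\}$ it is smooth and $L\xi=g\cdot(N-e)-R|\nabla N|^2$. We multiply this by $(\xi-\delta)^+\eta^2$, integrate by parts, and let $\delta\downarrow0$. Since $R|\nabla N|\leq|\nabla U|$, dominated convergence gives
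$$
\int_{\{R>0\}}\xi\,(L\xi)\,\eta^2=\int_\Omega\big(|\nabla(\xi\eta)|^2-f'(u)(\xi\eta)^2\big)-\int_\Omega\xi^2|\nabla\eta|^2.
$$
The first integral on the right is nonnegative by \eqref{stab}.
\end{proof}

The choice $U=\nabla u$, $e=0$ gives the inequality of Sternberg and Zumbrun \cite{SZ},
\begin{equation}\label{SZ}
\int\J^2\eta^2\leq\int z^2|\nabla\eta|^2\qquad\text{if }\eta=0\text{ on }\partial\Omega.
\end{equation}

\begin{proposition}\label{prop:lap}
Let $u\in C^\infty(\overline B_1)$ be a stable solution in $B_1$, with $f\geq0$. Let $y\in\R^n$ and $w=(x-y)\cdot\nabla u$.

Then, for every $\ep\in(0,1)$,
$$
\int_{B_{1/2}}f\leq\ep\|\nabla u\|_{L^2(B_1)}+C_\ep\|w\|_{L^2(B_1)},
$$
where $C_\ep$ does not depend on $y$.
\end{proposition}

\begin{proof}
Multiplying $u$ by a constant, we may assume $\|z\|_{L^2(B_1)}=1$. Let $k=\|w\|_{L^2(B_1)}$, and fix $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{1/2}$. Since $\int f\eta^2=\int\nabla u\cdot\nabla\eta^2\leq C$, we may also assume $k<1$.

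\step{Step 1: We show that $\int fz\eta^2\leq Ck^{1/2}$.}

Take any $\la\in(k^{1/2},1)$. We apply Lemma~\ref{lem:stab} with $U=(\la\nabla u,w)$ and $e=e_{n+1}$, so that $g=2fe$ and $\{R>0\}=\{z>0\}$. With $q=w/R$, we obtain
$$
\int\big(R^2|\nabla q|^2+2fR(1-q)\big)(1-q)\eta^2\leq C\int_{B_1}R^2=C(\la^2+k^2)\leq C\la^2.
$$
The integrand is nonnegative and $R\geq\la z$. Therefore
\begin{equation}\label{lowq}
\int_{\{q\leq1/2\}}z^2|\nabla q|^2\eta^2\leq C\qquad\text{and}\qquad\int_{\{q\leq1/2\}}fz\eta^2\leq C\la .
\end{equation}
In $\{q>1/4\}$ we have $\la z\leq4w$, and hence $\|z\|_{L^2(\{q>1/4\})}\leq4k/\la\leq4\la$.

Let $\chi$ be equal to $0$ in $(-\infty,1/4]$, to $1$ in $[1/2,\infty)$, and affine in between. The field $z^2\chi(q)\eta^2\nu$ is Lipschitz, since $z|\nabla q|\leq|\nabla U|/\la$. By \eqref{gradz}, $\dv(z^2\nu)\leq-2fz+Cz\J$. The divergence theorem now yields
$$
\int fz\chi(q)\eta^2\leq C\int_{\{q>1/4\}}z\,\big(\J\eta+z|\nabla q|\eta\,\one_{\{q\leq1/2\}}+z|\nabla\eta|\big)\leq C\la,
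$$
where we used Cauchy-Schwarz, \eqref{SZ}, and \eqref{lowq}. We add the second bound in \eqref{lowq} and let $\la\downarrow k^{1/2}$.

\step{Step 2: We remove the weight $z$.}

For $a,\delta\in(0,1)$, let $\beta=\min\{1,(\delta/z)^a\}$. By \eqref{gradz}, almost everywhere,
$$
\dv(\beta\nabla u)=-\beta f-a\beta\,\one_{\{z>\delta\}}\,\nu\cdot\nabla z\leq-f\,\one_{\{z\leq\delta\}}+Ca\J .
$$
Moreover $\beta z\leq\delta^a(1+z)$. Multiplying by $\eta^2$ and using \eqref{SZ}, we find $\int_{\{z\leq\delta\}}f\eta^2\leq C(a+\delta^a)$. Together with Step 1, this gives
$$
\int f\eta^2\leq C\big(a+\delta^a+\delta^{-1}k^{1/2}\big).
$$
We take $a$ to be a small multiple of $\ep$ and $\delta=a^{1/a}$, and we conclude by Young's inequality.
\end{proof}

Rescaling the proposition and \eqref{CFRS}, we see that if $u$ is stable in $B_\rho(x_0)$ and $f\geq0$, then
\begin{equation}\label{lap}
\rho^2\int_{B_{\rho/4}(x_0)}f\leq\ep\|u-t\|_{L^1(B_\rho(x_0))}+C_\ep\,\rho^{n/2}\|w\|_{L^2(B_{\rho/2}(x_0))}
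\end{equation}
for all $t\in\R$, $y\in\R^n$, and $\ep\in(0,1)$.

\section{The tangential gradient near the flat boundary}\label{sect:tang}

In this section and in the next one, $u$ and $f$ are as in Theorem~\ref{thm:main}. We write $\nabla'u$ for the gradient in $x'$, and we set
$$
\zeta=z-u_n,\qquad d=|\nabla u-ze_n|.
$$
These functions are Lipschitz and satisfy
$$
d^2=z^2|\nu-e_n|^2=2z^2(1-\nu_n)=|\nabla'u|^2+\zeta^2 .
$$
They vanish on $\partial^0B_1^+$, because $u\geq0$. Since $(\nabla\nu)\nu=0$, we also have
\begin{equation}\label{gradnun}
|\nabla\nu_n|\leq|\nu-e_n|\,|\nabla\nu|.
\end{equation}

In the next two lemmas $\eta\geq0$ is Lipschitz with compact support in $B_1$, and it need not vanish on $\partial^0B_1^+$. The symbol $\|\cdot\|$ stands for the norm of $L^2(B_1^+)$. The first lemma is an analogue of Schoen's inequality for stable minimal hypersurfaces; see \cite{SS}. The test function $|\nabla u|-u_n$ comes from \cite[Section 5]{CFRS}.

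\begin{lemma}\label{lem:schoen}
We have $\|\J\eta\|\leq3\|d\,\nabla\eta\|$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stab} with $U=\nabla u$ and $e=e_n$ gives
\begin{equation}\label{sch1}
\int\J^2(1-\nu_n)\eta^2\leq\int\zeta^2|\nabla\eta|^2\leq\|d\,\nabla\eta\|^2.
\end{equation}
Next, with $z_\delta=(z^2+\delta^2)^{1/2}$, a direct computation shows that
$$
\dv(u_n\nabla z_\delta-z_\delta\nabla u_n)=\frac{u_n}{z_\delta}\big(|D^2u|^2-|\nabla z_\delta|^2+\delta^2f'(u)\big).
$$
On $\partial^0B_1^+$, the last component of this field equals $-\delta^2u_{nn}/z_\delta=O(\delta)$. We multiply by $\eta^2$, integrate, and let $\delta\to0$. By dominated convergence and \eqref{gradnun},
$$
\int\J^2\nu_n\eta^2=\int z^2\nabla\nu_n\cdot\nabla\eta^2\leq2\|\J\eta\|\,\|d\,\nabla\eta\|.
$$
Adding this to \eqref{sch1} proves the lemma.
\end{proof}

The sign of $f$ enters in the following estimates on horizontal slices.

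\begin{lemma}\label{lem:slices}
If $\ell\in(0,1]$ and $\eta=0$ in $\{x_n>\ell\}$, then
\begin{equation}\label{slab}
\|d\eta\|\leq C\ell\,\|d\,\nabla\eta\|.
\end{equation}
In addition, for all $\eta$ and all $s\in(0,1)$,
\begin{equation}\label{slice}
\int_{\{x_n=s\}}|\nabla'u|^2\eta^2\leq Cs^{1/2}\|d\,\nabla\eta\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the two fields
$$
X_\pm=\zeta\,(\nabla u\pm ze_n)=z^2(1-\nu_n)(\nu\pm e_n).
$$
They satisfy $|X_\pm|\leq d^2$, $X_+\cdot e_n=|\nabla'u|^2$, and $X_-\cdot e_n=-\zeta^2$. By \eqref{gradz} and \eqref{gradnun},
$$
\dv X_\pm\leq-2fz(1-\nu_n)(1\pm\nu_n)+Cd\J\leq Cd\J .
$$
We integrate $\dv(X_+\eta^2)$ in $\{0<x_n<s\}$, and $\dv(X_-\eta^2)$ in $\{x_n>s\}$. Using Lemma~\ref{lem:schoen}, we obtain
\begin{align}
\int_{\{x_n=s\}}|\nabla'u|^2\eta^2&\leq C\|d\eta\|_{L^2(\{0<x_n<s\})}\|d\,\nabla\eta\|,\label{below}\\
\int_{\{x_n=s\}}\zeta^2\eta^2&\leq C\|d\eta\|\,\|d\,\nabla\eta\|.\nonumber
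\end{align}
The sum of the two bounds is $\int_{\{x_n=s\}}d^2\eta^2\leq C\|d\eta\|\,\|d\,\nabla\eta\|$. Integrating it in $s\in(0,\ell)$ gives \eqref{slab}. Combined with \eqref{slab} for $\ell=1$, it also gives $\|d\eta\|^2_{L^2(\{0<x_n<s\})}\leq Cs\|d\,\nabla\eta\|^2$. Inserting this in \eqref{below}, we get \eqref{slice}.
\end{proof}

We now bound all these quantities by
$$
\Theta:=\min_{t\in\R}\|u-t\|_{L^1(A^+)}.
$$
We let $t_0$ be a minimizing constant and $\Sigma_s=B_{7/8}\cap\{x_n=s\}$.

\begin{proposition}\label{prop:tang}
We have
\begin{equation}\label{tang}
\|\nabla'u\|_{L^2(B^+_{7/8})}+\|\J\|_{L^2(B^+_{7/8})}\leq C\Theta
\end{equation}
and, for all $s\in(0,7/8)$,
\begin{equation}\label{tang-slice}
\|\nabla'u\|_{L^2(\Sigma_s)}\leq Cs^{1/4}\Theta .
\end{equation}
\end{proposition}

\begin{proof}
For $0.02\leq t\leq0.05$, let $E_t=\{|r-0.9|<t\}$ and $\phi(t)=\|d\|_{L^2(E_t\cap\{x_n>0\})}$. Given $0.02\leq s<t\leq0.05$ and $0<\ell<t-s$, we use \eqref{slab} with $\eta=\eta_1\chi(x_n/\ell)$. Here $\eta_1$ is a cut-off between $E_s$ and $E_t$, while $\chi=1$ in $(-\infty,1/2]$ and $\chi=0$ in $[1,\infty)$. Since $d\leq2z$, we find
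$$
\phi(s)\leq\frac{C\ell}{t-s}\,\phi(t)+C\|z\|_{L^2(E_t\cap\{x_n>\ell/2\})}.
$$
The last term is at most $C\ell^{-n-1}\Theta$, by \eqref{CFRS} applied in $C\ell^{-n}$ balls of radius $\ell/2$. Choosing $\ell$ to be a small multiple of $t-s$, we arrive at
$$
\phi(s)\leq\tfrac12\phi(t)+C(t-s)^{-n-1}\Theta .
$$
The standard iteration lemma \cite[Lemma 6.1]{G} yields $\phi(0.02)\leq C\Theta$.

Now take $\eta$ equal to $1$ in $B_{0.88}$ and supported in $B_{0.92}$. Then $\|d\,\nabla\eta\|\leq C\Theta$, and the two previous lemmas give the result.
\end{proof}

\section{The radial derivative controls the function in $L^1$ up to the boundary}\label{sect:L1}

Let $A'=A^+_{0.7,0.75}$. Integration along rays shows that, for $t\in\R$ and $1\leq p<\infty$,
\begin{equation}\label{rays}
\|u-t\|_{L^p(A^+)}\leq C\big(\|u-t\|_{L^p(A')}+\|u_r\|_{L^p(A^+)}\big).
\end{equation}
In every bounded connected Lipschitz domain $D$ we have the weighted Poincar\'e inequality \cite{BS}
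$$
\inf_t\|v-t\|_{L^p(D)}\leq C_{D,p}\|\dist(\cdot,\partial D)\nabla v\|_{L^p(D)},\qquad1\leq p<\infty.
$$
We use it in $D=A'$, where $\dist(x,\partial D)\leq x_n$. From $x_nu_n=ru_r-x'\cdot\nabla'u$ we get $x_n|\nabla u|\leq|u_r|+2|\nabla'u|$. Hence
\begin{equation}\label{reduce}
\inf_t\|u-t\|_{L^p(A^+)}\leq C_p\big(\|u_r\|_{L^p(A^+)}+\|\nabla'u\|_{L^p(A')}\big).
\end{equation}
Recall also that $\|u-\overline u_E\|_{L^p(E)}\leq2\inf_t\|u-t\|_{L^p(E)}$ for every set $E$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $p\leq2$]
Let $W=\|u_r\|_{L^1(A^+)}$ and $I(t)=\int_{A^+}x_n|u-t|$.

\step{Step 1: For every $t\in\R$,}
\begin{equation}\label{step1}
\Theta\leq C\big(W+I(t)\big).
\end{equation}

Let $\delta\in(0,1/10)$. By \eqref{tang-slice}, the $L^1$ norm of $\nabla'u$ in $A'\cap\{x_n<\delta\}$ is at most $C\delta\Theta$. By \eqref{CFRS} and a covering, its $L^1$ norm in $A'\cap\{x_n>\delta\}$ is at most $C_\delta I(t)$. We insert both bounds in \eqref{reduce} with $p=1$ and take $\delta$ small.

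\step{Step 2: There exists $\ell>0$, depending only on $n$, such that}
\begin{equation}\label{step2}
\Theta\leq C\Big(W+\int_{A^+_{0.6,0.85}\cap\{x_n>\ell\}}f\Big).
\end{equation}

Given $\ell\in(0,1/10)$, let $t$ be the average of $u$ in the disk $\Sigma_\ell$, and let $v=|u-t|$. By \eqref{tang-slice} and Poincar\'e's inequality, $\|v\|_{L^1(\Sigma_\ell)}\leq C\ell^{1/4}\Theta$.

Fix a smooth $\psi=\psi(r)\not\equiv0$ with $0\leq\psi\leq1$ and support in $(0.6,0.85)$. The function $v$ is the uniform limit of $v_\delta=((u-t)^2+\delta^2)^{1/2}$, and $-\Delta v_\delta\leq f$. Green's identity in $\{x_n>\ell\}$ with the test function $(x_n-\ell)\psi$ therefore gives
$$
-\int_{\{x_n>\ell\}}v\,\Delta\big((x_n-\ell)\psi\big)\leq\int_{\{x_n>\ell\}}f\psi+\int_{\Sigma_\ell}v .
$$
Since $\Delta(x_n\psi)=x_n\big(\psi''+(n+1)\psi'/r\big)$, we deduce that
\begin{equation}\label{green}
-\int_{A^+}v\,\Delta(x_n\psi)\leq\int_{\{x_n>\ell\}}f\psi+C\ell^{1/4}\Theta+C\ell\|v\|_{L^1(A^+)}.
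\end{equation}

Let $m(r)=\int_{S^{n-1}_+}v(r\sigma)\sigma_n\,d\sigma$. Its oscillation in $(1/2,1)$ is at most $CW$, and $I(t)=\int_{1/2}^1m(r)r^n\,dr$. The left-hand side of \eqref{green} is the integral in $r$ of $m$ against the weight $-(\psi''r^n+(n+1)\psi'r^{n-1})$. This weight has integral
$$
(n-1)\int\psi\,r^{n-2}\,dr>0.
$$
Thus the left-hand side of \eqref{green} is at least $I(t)/C-CW$.

On the other hand, $|t-t_0|\leq C(I(t)+\Theta)$, and so $\|v\|_{L^1(A^+)}\leq C(I(t)+\Theta)$. For $\ell$ small, \eqref{green} then yields
$$
I(t)\leq C\Big(W+\int_{\{x_n>\ell\}}f\psi+\ell^{1/4}\Theta\Big).
$$
Combining this with \eqref{step1} and fixing $\ell$ small enough, we obtain \eqref{step2}.

\step{Step 3: Proof of \eqref{main-ann}, \eqref{main-ball}, and \eqref{main-strong}.}

We cover the domain of integration in \eqref{step2} by at most $C$ balls $B_{\ell/8}(x_j)$ with $B_{\ell/2}(x_j)\subset A^+$. In each of them we use \eqref{lap} with $\rho=\ell/2$ and $w=x\cdot\nabla u$. By interpolation between $L^1$ and $L^{2+\gamma}$, and by \eqref{CFRS},
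$$
\|w\|_{L^2(B_{\ell/4}(x_j))}\leq CW^{\vartheta}\Theta^{1-\vartheta}
$$
for some $\vartheta\in(0,1)$ depending only on $n$. Hence $\Theta\leq CW+C\ep\Theta+C_\ep W^\vartheta\Theta^{1-\vartheta}$. Taking $\ep$ small, we conclude that
\begin{equation}\label{L1}
\Theta\leq CW.
\end{equation}

For $1\leq p\leq2$, estimate \eqref{main-ann} follows from \eqref{reduce}, \eqref{tang}, and \eqref{L1}. Next, for $0<s<1/2$ the set $\Sigma_s\cap A^+$ fills a fixed fraction of the disk $\Sigma_s$. Thus, for every $t$,
$$
\|u-t\|_{L^p(\Sigma_s)}\leq C_p\big(\|u-t\|_{L^p(\Sigma_s\cap A^+)}+\|\nabla'u\|_{L^p(\Sigma_s)}\big).
$$
We raise this to the power $p$ and integrate in $s$. By \eqref{tang} and \eqref{L1}, we get \eqref{main-strong}, which implies \eqref{main-ball}.

\step{Step 4: Under hypothesis \eqref{AR},}
\begin{equation}\label{averages}
\overline u_{A^+}+\overline u_{B_1^+}\leq C(1+K)W.
\end{equation}

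Note that a nondecreasing $f$ satisfies \eqref{AR} with $K=1$. Let $F(t)=\int_0^tf$, and consider the classical function $P=z^2/2+F(u)$, which is also used in \cite{HZZ}. It is of class $C^1$, and $|\nabla P|\leq Cz\J$ everywhere by \eqref{gradz}.

Let $D'\subset\R^{n-1}$ be the ball of radius $1/20$ centered at $\frac34e_1$. The set $Z=D'\times(1/8,1/4)$ is compactly contained in $A^+$, and $D'\times(0,1/4)\subset B_{7/8}^+$. The integrals over $Z$ of the four functions
$$
z,\qquad f(u),\qquad|u-t_0|,\qquad\int_0^{1/4}\J(x',s)\,ds
$$
are at most $C\Theta$. For the first one this is \eqref{CFRS}. For the second, test the equation for $u-t_0$ with a cut-off. For the last one, use \eqref{tang}. Hence there is a point $(x',s_1)\in Z$ at which all four functions are at most $C\Theta$.

Let $t_1=u(x',s_1)$, and let $\Lambda$ be the maximum of $z$ on the segment $\{x'\}\times[0,s_1]$. Then $t_1\leq\Lambda$, since $u(x',0)=0$. Using that $F(u)\geq0$ and integrating $\nabla P$ along the segment, we find
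$$
\tfrac12\Lambda^2\leq P(x',s_1)+C\Lambda\Theta\leq C\Theta^2+Kt_1f(t_1)+C\Lambda\Theta\leq C\Theta^2+C(1+K)\Lambda\Theta .
$$
Therefore $\Lambda\leq C(1+K)\Theta$, and so $|t_0|\leq C(1+K)\Theta$. Now \eqref{averages} follows from \eqref{L1} and from \eqref{main-strong} with $p=1$.

By \eqref{averages}, the last assertion of the theorem follows, for each $p$, from the estimates with the averages subtracted.
\end{proof}

\section{The radial derivative controls the function in $L^p$}\label{sect:Lp}

We first prove that the mean oscillation decays, up to an error involving only the dilation derivative.

\begin{proposition}\label{prop:decay}
Assume one of the following:
\begin{itemize}
\item[(a)] $\Omega_\rho=B_\rho$ and $u$ is as in Theorem~\ref{thm:int};
\item[(b)] $\Omega_\rho=B_\rho^+$ and $u$ is as in Theorem~\ref{thm:main}.
\end{itemize}
Let $\omega(\rho)=\inf_t\fint_{\Omega_\rho}|u-t|$, $y\in\R^n$, and $w=(x-y)\cdot\nabla u$.

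Then, for some $\theta\in(0,1/8)$ and $C$ depending only on $n$,
$$
\omega(\theta)\leq\tfrac12\,\omega(1)+C\|w\|_{L^2(\Omega_1)}.
$$
\end{proposition}

\begin{proof}
We write $\omega=\omega(1)$. In both cases the argument works for every small enough $\theta$.

In case (a), let $v$ solve $-\Delta v=f$ in $B_{1/4}$ with zero boundary values. Then $\|v\|_{L^1(B_{1/4})}\leq C\int_{B_{1/4}}f$. The gradient estimate for the harmonic function $u-v$ gives
$$
\omega(\theta)\leq C\theta\omega+C\theta^{-n}\int_{B_{1/4}}f .
$$
We take $\theta$ small and then use \eqref{lap} with $\ep$ small.

We turn to case (b). Note that Proposition~\ref{prop:tang} holds with $\omega$ in place of $\Theta$.

\step{Step 1: For every $\ep\in(0,1)$,}
\begin{equation}\label{E}
E:=\int_{B_{3/4}^+}x_n^2f\leq\ep\omega+C_\ep\|w\|_{L^2(B_1^+)}.
\end{equation}

Take a Whitney family of balls $B_{\rho_j}(x_j)\subset B_1^+$ with bounded overlap, such that $\rho_j$ is one fourth of the height of $x_j$ and the balls $B_{\rho_j/4}(x_j)$ cover $B_{3/4}^+$. We add the inequalities \eqref{lap} for these balls, all with the same $t$. Since $\sum_j\rho_j^n\leq C$, Cauchy-Schwarz gives \eqref{E} after renaming $\ep$.

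\step{Step 2: The horizontal average.}

Let $B'\subset\R^{n-1}$ be the ball of radius $1/2$ centered at the origin, and fix $\eta\in C_c^\infty(B')$ with $\eta\geq0$ and $\int\eta=1$. For $0<s<1/2$, set
$$
G(s)=\int u(x',s)\eta(x')\,dx',\qquad g(s)=\int f(u(x',s))\eta(x')\,dx' .
$$
Then $\int_0^{1/2}s^2g\leq CE$. By the equation and \eqref{tang-slice},
\begin{equation}\label{G}
|G''+g|=\Big|\int\nabla'u\cdot\nabla'\eta\,dx'\Big|\leq C\omega .
\end{equation}
By \eqref{CFRS}, $|G'|\leq C\omega$ at some point of $(1/4,1/2)$. Hence $|G'(s)|\leq C\omega+\int_s^{1/2}g$ for $s\leq1/4$. It follows that
\begin{equation}\label{Gosc}
\fint_{B_\theta^+}|G(x_n)-G(\theta)|\leq\frac C\theta\int_0^\theta s|G'(s)|\,ds\leq C\theta\omega+\frac C\theta E.
\end{equation}

\step{Step 3: The remainder.}

Let $v=|u-G(x_n)|$. By \eqref{tang-slice} and Poincar\'e's inequality,
\begin{equation}\label{vslice}
\|v(\cdot,s)\|_{L^1(B')}\leq Cs^{1/4}\omega .
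\end{equation}
By \eqref{G} and Kato's inequality,
\begin{equation}\label{vsub}
-\Delta v\leq f+g(x_n)+C\omega\qquad\text{in }B_{1/2}^+,
\end{equation}
in the sense of distributions.

Let $\varphi\geq0$ be the Green potential of $\theta^{-n}\one_{B_\theta^+}$ in the half-space. Its odd extension is the Newtonian potential of an odd density. Therefore
$$
\varphi\leq C\theta|x|^{1-n},\qquad|\nabla\varphi|\leq C\theta|x|^{-n},\qquad|\nabla\varphi|\leq C_\theta,\qquad\varphi\leq C_\theta x_n .
$$
Take a cut-off $\eta_1$ between $B_{1/4}$ and $B_{1/2}$, and a smooth $\chi$ with values in $[0,1]$ such that $\chi=0$ in $(-\infty,1]$ and $\chi=1$ in $[2,\infty)$. For $0<\ell<\theta$, the function $\Phi=\varphi\,\eta_1\,\chi(x_n/\ell)$ is nonnegative, belongs to $W^{2,2}$, and has compact support in the open half-space. It satisfies $\int\Phi\leq C\theta$, $\Phi\leq C_\theta x_n^2/\ell$, and
$$
-\Delta\Phi\geq\theta^{-n}\one_{B_\theta^+\cap\{x_n>2\ell\}}-C\theta-C_\theta\ell^{-1}\one_{\{\ell<x_n<2\ell\}}.
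$$
We test \eqref{vsub} with $\Phi$. We use \eqref{vslice} to bound the error terms and also the integral of $v$ in $B_\theta^+\cap\{x_n<2\ell\}$. This gives
$$
\fint_{B_\theta^+}v\leq C\theta\omega+C_\theta\big(\ell^{1/4}\omega+E/\ell\big).
$$
By \eqref{Gosc}, the same bound holds for $\omega(\theta)$. To conclude, we choose first $\theta$, then $\ell$, and finally $\ep$ in \eqref{E}.
\end{proof}

We pass from decay to $L^p$ bounds through the sharp maximal function, a method that goes back to Iwaniec \cite{I2}. For a cube $Q$ and $x\in Q$, let $u_Q^\#(x)$ be the supremum of $\fint_{Q'}|u-\overline u_{Q'}|$ over the subcubes $Q'\subset Q$ containing $x$. The local Fefferman-Stein inequality \cite{FS,I1} states that
\begin{equation}\label{FS}
\|u-\overline u_Q\|_{L^p(Q)}\leq C_p\|u_Q^\#\|_{L^p(Q)},\qquad1<p<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p>2$]
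Let $w=x\cdot\nabla u$, and let $\mathcal M$ be the square root of the Hardy-Littlewood maximal function of $w^2\one_{A^+}$. Since $p>2$, we have $\|\mathcal M\|_{L^p}\leq C_p\|u_r\|_{L^p(A^+)}$. Set
$$
\omega(x,\rho)=\inf_t\fint_{B_\rho(x)\cap\{x_n>0\}}|u-t|\qquad\text{and}\qquad\rho_0=1/40.
$$
We claim that
\begin{equation}\label{sharp}
\omega(x,\rho)\leq C\big(\Theta+\mathcal M(x)\big)\qquad\text{for }x\in A^+_{0.65,0.8}\text{ and }\rho\leq\rho_0 .
\end{equation}

When a ball $B_\rho(x_0)$ is rescaled to unit size, $w$ becomes the dilation derivative with center $y=-x_0/\rho$. Since Proposition~\ref{prop:decay} is uniform in $y$, we have
\begin{equation}\label{iter}
\omega(x_0,\theta\rho)\leq\tfrac12\,\omega(x_0,\rho)+C\Big(\rho^{-n}\int_{B_\rho(x_0)\cap A^+}w^2\Big)^{1/2}
\end{equation}
for all balls contained in $A^+$, and for all half-balls contained in $A^+$ with center on $\{x_n=0\}$. Also, $\omega(x_0,\rho')\leq C\omega(x_0,\rho)$ when $\theta\rho\leq\rho'\leq\rho$.

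If $x_n\geq\rho_0$, we iterate \eqref{iter} with $x_0=x$, starting from $\omega(x,\rho_0)\leq C\Theta$. This gives \eqref{sharp}.

If $x_n<\rho_0$, we first iterate with $x_0=(x',0)$, from the radius $2\rho_0$ down to the radius $x_n$. For these radii $B_\rho(x_0)\subset B_{2\rho}(x)$, so that the last term in \eqref{iter} is at most $C\mathcal M(x)$. Since also $B_\rho(x)\subset B_{2\rho}(x_0)$, we obtain \eqref{sharp} for $x_n\leq\rho\leq\rho_0$. For smaller radii we continue with $x_0=x$. This proves the claim.

Now cover $A'$ by at most $C$ cubes $Q\subset\{x_n\geq0\}$ of diameter $\rho_0$ which meet $A'$. By \eqref{sharp}, $u_Q^\#\leq C(\Theta+\mathcal M)$ a.e.\ in $Q$. Moreover $|\overline u_Q-t_0|\leq C\Theta$. Hence \eqref{FS} and \eqref{L1} give $\|u-t_0\|_{L^p(A')}\leq C_p\|u_r\|_{L^p(A^+)}$. With \eqref{rays}, this proves \eqref{main-ann}.

Finally, let $v=u-t_0$ and let $\chi$ be a cut-off between $B_{1/2}$ and $B_1$. The integral of $\dv(x\chi|v|^p)$ in $B_1^+$ vanishes, and so
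$$
n\int_{B_1^+}\chi|v|^p\leq C\int_{A^+}|v|^p+p\int_{B_1^+}\chi|v|^{p-1}|u_r| .
$$
Young's inequality now gives \eqref{main-ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
We work in full annuli, and we define $\Theta$ in $B_1\setminus B_{1/2}$. The bound \eqref{L1} is now Cabr\'e's inequality \eqref{cabre-int}. For $p\leq2$, estimate \eqref{CFRS} and Poincar\'e's inequality give $\inf_t\|u-t\|_{L^p(B_{0.75}\setminus B_{0.7})}\leq C\Theta$, and we integrate along rays as in \eqref{rays}. For $p>2$ we repeat the previous proof, using only case (a) of Proposition~\ref{prop:decay}. For every $p$, the estimate in the ball follows from the one in the annulus by the last argument above.
\end{proof}

\section{A counterexample for sign-changing nonlinearities}\label{sect:counter}

The example is two-dimensional. The solution goes from $0$ to $1$ inside a thin double wedge with a rounded vertex, where it is almost $0$-homogeneous. The roof of the wedge is a transition layer with large surface tension but very small jump. Such a layer is invisible in $W^{1,p}$ for $p<2$. By itself it could not have this shape, so it is held from above by a second layer, which is under pressure. The energy of each layer is treated by completing a square, as in the Modica-Mortola argument; see \cite{M}.

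\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $D=(-2,2)\times(0,2)\subset\R^2$.

\step{Step 1: The limiting function.}

Let $\ell\in(0,1/4)$, $\kappa\in(0,1/20)$, and $T(x_1)=\max\{-\ell,\min\{x_1,\ell\}\}$. For $|x_1|\leq3$, define angles $\alpha_i\in(-\pi/2,\pi/2)$ by
$$
\sin\alpha_1=\kappa T(x_1),\qquad\sin\alpha_2=\kappa\big(2x_1-T(x_1)\big).
$$
Define $h_1$ and $h_2$ by $h_i'=\tan\alpha_i$, $h_1(\ell)=\ell h_1'(\ell)$, and $h_2(0)=h_1(0)$. These functions are even, convex, and $C^{1,1}$. They satisfy $\kappa\ell^2/2\leq h_1\leq h_2\leq1$, and $h_1=h_2$ in $[-\ell,\ell]$. For $|x_1|\geq\ell$ we have $h_1=\delta|x_1|$, where $\delta=h_1'(\ell)$ is comparable to $\kappa\ell$.

Let $S=D\cap\{x_2<h_1(x_1)\}$ and $\overline a=\min\{1,x_2/h_1(x_1)\}$. Let $a_0$ be the unique minimizer of the Dirichlet integral among the functions in $H^1(D)$ which equal $\overline a$ on $\partial D$ and $1$ in $D\setminus S$. Then $0\leq a_0\leq1$, $a_0$ is harmonic in $S$, and $a_0-\overline a\in H_0^1(S)$.

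In $S$ we have $|\Delta\overline a|=|x_2(1/h_1)''|\leq C\ell^{-2}$. The height of $S$ is at most $2\delta$, and thus $\|a_0-\overline a\|_{L^2}\leq2\delta\|\nabla(a_0-\overline a)\|_{L^2}$. Testing the equation for $a_0-\overline a$ with this same function gives $\|\nabla(a_0-\overline a)\|_{L^2}\leq C\ell^{-2}\delta^{3/2}$. By H\"older's inequality,
$$
\|a_0-\overline a\|_{W^{1,p}(D)}\leq C\ell^{-2}\delta^{1+1/p}.
$$
In $S$ we also have $x\cdot\nabla\overline a=x_2(h_1-x_1h_1')/h_1^2$. This is bounded by $1$ and vanishes for $|x_1|>\ell$. The area of $S\cap\{|x_1|<\ell\}$ is at most $2\delta\ell^2$, and so
$$
\|x\cdot\nabla a_0\|_{L^p(D)}\leq C\delta^{1/p}\big(\ell^{2/p}+\ell^{-2}\delta\big).
$$

Now regard $\overline a$ and $a_0$ as functions of $(x_1,x_n)$ in $\R^n$. We have $\overline a\leq1/2$ in a subset of $A^+$ of measure at least $\delta/C$, and $\overline a=1$ in a subset of measure at least $1/C$. Hence
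$$
\inf_t\|a_0-t\|_{L^p(A^+)}\geq\delta^{1/p}\big(1/C-C\ell^{-2}\delta\big).
$$
Choosing first $\ell$ and then $\kappa$ small, we obtain
\begin{equation}\label{a0}
\inf_t\|a_0-t\|_{L^p(A^+)}>M\|x\cdot\nabla a_0\|_{L^p(B_1^+)}.
\end{equation}

From now on $\ell$ and $\kappa$ are fixed, and constants may depend on them. The inequality \eqref{a0} is strict, and a stable solution in $D$ is stable in $B_1^+$ as a function of $(x_1,x_n)$, by Fubini's theorem. Thus it suffices to approximate $a_0$ in $W^{1,p}(D)$ by nonnegative stable solutions in $D$ which vanish on the bottom side and are smooth up to its interior.

\step{Step 2: An energy with two layers.}

For large $\tau$, let $J=e^{-\tau}$ and $\ep=J^2/\tau$. Let $\Pi(t)=\min\{t^+,1\}$. Every $U\in H^1(D)$ with $0\leq U\leq1+2J$ can be written as $U=a+Jb_1+Jb_2$, where
$$
a=\Pi(U),\qquad b_1=\Pi\Big(\frac{U-1}{J}\Big),\qquad b_2=\Pi\Big(\frac{U-1-J}{J}\Big).
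$$
Note that $a\geq b_1\geq b_2$. Consider the bounded, lower semicontinuous potential
$$
V(t)=\frac\tau{2\ep}\one_{(1,1+J)\cup(1+J,1+2J)}(t)-2\kappa\tau\,\Pi\Big(\frac{t-1-J}{J}\Big)
$$
and the energy $\mathcal E(U)=\int_D\big(\frac12|\nabla U|^2+V(U)\big)$. With $\one_i=\one_{\{0<b_i<1\}}$, we have
\begin{gather*}
\mathcal E(U)=\frac12\int_D|\nabla a|^2+\tau\Big(\mathcal L(U)-2\kappa\int_Db_2\Big),\\
\text{where}\quad\mathcal L(U)=\sum_{i=1}^2\int_D\Big(\frac\ep2|\nabla b_i|^2+\frac{\one_i}{2\ep}\Big).
\end{gather*}

The unit fields $X_i=(-\sin\alpha_i,\cos\alpha_i)$ are Lipschitz and satisfy
$$
\dv X_1=-\kappa\one_{\{|x_1|<\ell\}},\qquad\dv X_2=-2\kappa+\kappa\one_{\{|x_1|<\ell\}}.
$$
Since $\nabla b_i=0$ a.e.\ where $\one_i=0$, we may complete squares and integrate $X_i\cdot\nabla b_i$ by parts. This gives
\begin{equation}\label{calib}
\mathcal L(U)-2\kappa\int_Db_2=\mathcal D(U)+\sum_{i=1}^2\int_{\partial D}b_i\,X_i\cdot\mathbf n,
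\end{equation}
where $\mathbf n$ is the outer normal and
$$
\mathcal D(U)=\sum_{i=1}^2\frac\ep2\int_D\Big|\nabla b_i-\frac{\one_i}{\ep}X_i\Big|^2+\kappa\int_{D\cap\{|x_1|<\ell\}}(b_1-b_2)\ \geq0 .
$$

Next we build a competitor. Let $\rho_i$ be the distance to $\{|x_1|\leq3,\ x_2\leq h_i(x_1)\}$, and set
$$
b_1^0=\Pi(\rho_1/\ep),\qquad b_2^0=\Pi(\rho_2/\ep-1),\qquad U_0=a_0+Jb_1^0+Jb_2^0 .
$$
We have $a_0=1$ where $b_1^0>0$. Since $\rho_2\leq\rho_1$, we also have $b_1^0=1$ where $b_2^0>0$. Thus $a_0$, $b_1^0$, and $b_2^0$ are the three components of $U_0$.

The layer $\{0<b_i^0<1\}$ has area $O(\ep)$. In it $|\nabla\rho_i-X_i|\leq C\ep$, because $X_i$ is Lipschitz and is the unit normal to the graph of $h_i$. In $\{|x_1|<\ell\}$ the two graphs coincide, so that $b_1^0=b_2^0$ there outside a set of area $O(\ep)$. Therefore $\mathcal D(U_0)\leq C\ep$.

\step{Step 3: Minimizers converge to $a_0$ in $W^{1,p}(D)$ as $\tau\to\infty$.}

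Let $U$ be any minimizer of $\mathcal E$ among the functions with values in $[0,1+2J]$ which equal $U_0$ on $\partial D$. The boundary term in \eqref{calib} is the same for $U$ and $U_0$. Hence
\begin{equation}\label{compare}
\frac12\int_D|\nabla a|^2+\tau\mathcal D(U)\leq\frac12\int_D|\nabla a_0|^2+CJ^2 .
\end{equation}
In particular $\mathcal D(U)\to0$, and $\mathcal L(U)\leq C$ by \eqref{calib}. Thus $\int\one_i\leq C\ep$ and $\int|\nabla b_i|^2\leq C/\ep$. Since $p<2$, H\"older's inequality gives
\begin{equation}\label{invisible}
\|J\nabla b_i\|_{L^p(D)}\leq CJ\ep^{1/p-1}=C\tau^{1/2}\ep^{1/p-1/2}\longrightarrow0 .
\end{equation}

Let $Y=(\cos\alpha_1,\sin\alpha_1)$, which is orthogonal to $X_1$. By Cauchy-Schwarz,
$$
\|Y\cdot\nabla b_1\|_{L^1(D)}\leq C\mathcal D(U)^{1/2}\longrightarrow0 .
$$
The integral curves of $Y$ are the vertical translates of the graph of $h_1$. Those lying at least $2\ep$ above the graph leave $D$ at points where $b_1=b_1^0=1$. Integrating along them, we see that $b_1\to1$ in $L^1(D\setminus S)$. Hence also $a\to1$ in $L^1(D\setminus S)$.

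It follows that every weak $H^1$ limit of $a$ is admissible in the problem defining $a_0$. By \eqref{compare} and the uniqueness of $a_0$, we conclude that $a\to a_0$ strongly in $H^1(D)$. Together with \eqref{invisible}, this shows that $U\to a_0$ in $W^{1,p}(D)$.

\step{Step 4: Smoothing the potential.}

Fix $\tau$. Since $V$ is lower semicontinuous and $V\geq V(1+2J)$, there are smooth functions $V_j$ which increase pointwise to $V$ and agree with $V$ outside $(1,1+2J)$. Let $\mathcal E_j$ be the corresponding energies, and let $U_j$ minimize $\mathcal E_j$ with boundary values $U_0$. By truncation we may take $0\leq U_j\leq1+2J$. Then $U_j$ is a stable solution of $-\Delta U_j=-V_j'(U_j)$ in $D$. It vanishes on the bottom side and is smooth up to the interior of that side.

We have $\mathcal E_j(U_j)\leq\inf\mathcal E$. Along a subsequence, $U_j\to U$ weakly in $H^1(D)$ and almost everywhere. Since $V_j\geq V_k$ for $j\geq k$, monotone convergence in $k$ gives $\liminf_j\int V_j(U_j)\geq\int V(U)$. Hence $U$ minimizes $\mathcal E$, and $\int|\nabla U_j|^2\to\int|\nabla U|^2$. That is, $U_j\to U$ strongly in $H^1(D)$.

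By Step 3 and \eqref{a0}, the function $u(x)=U_j(x_1,x_n)$ has the required properties, with $f=-V_j'$, if we take first $\tau$ and then $j$ large enough.
\end{proof}

\end{document}
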